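\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\df}{\textbf}

\title[Dyadic Tilings and Crossings]{A Short Proof of the Phase Transition for Dyadic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Make each dyadic rectangle of area $2^{-n}$ in the unit square available
independently with probability $p$. Angel, Holroyd, Kozma, W\"astlund and
Winkler showed that if $p\geq 0.8560310279$ then the available rectangles
include a tiling of the square, except with probability exponentially small in
$n$. We give a short proof of their theorem, with slightly better constants
and with no use of a computer. The main observation is that when there is no
tiling, the obstruction is a single path in a butterfly network.
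\end{abstract}
\maketitle

\section{Introduction}

A \df{dyadic interval} is an interval $[a2^{-i},(a+1)2^{-i})$ with $a,i$
integers. A \df{tile} of \df{order} $n$ is a product of two dyadic
subintervals of $[0,1)$ that has area $2^{-n}$, and a \df{tiling} of a
rectangle is a partition of it into tiles. (Using closed tiles with disjoint
interiors gives the same tilings.) Declare the tiles of order $n$
\df{available} independently, each with probability $p$. We write $T_n=T_n(p)$
for the probability that the square $[0,1)^2$ has a tiling by available tiles,
and $p_c$ for the infimum of those $p$ for which $T_n(p)\to1$.

The question whether $p_c<1$ was raised by Spencer in 1999. It was settled by
the following theorem, the main result of \cite{AHKWW}.

\begin{Thm}[Angel, Holroyd, Kozma, W\"astlund and Winkler]\label{T:main}
For every $n\geq0$,
\begin{align*}
T_n(7/8)&\geq 1-(3/4)^n,\\
T_n(6/7)&\geq 1-(16/17)^n,\\
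T_n(0.8560310279)&\geq 1-(0.999998)^n.
\end{align*}
Hence $p_c\leq 0.8560310279$.
\end{Thm}

The proof in \cite{AHKWW} arranges untileable rectangles into chains, and the
chains into trees. A planarity argument shows that the chains of a suitably
chosen tree are disjoint, and the trees are counted by a generating function in
two variables. The second and third inequalities then rest on computer
calculations. We replace all of this by an inequality for the tiling
probabilities themselves.

\begin{Thm}\label{T:rec}
For every $p$ and every $n\geq1$,
\[
1-T_n\leq\bigl(1-T_{n-1}^2\bigr)\bigl(1-p\,T_0T_1\cdots T_{n-1}\bigr).
\]
\end{Thm}

From this, a few lines of algebra and arithmetic give
\begin{equation}\label{better}
T_n(7/8)\geq 1-(5/7)^n,\qquad T_n(0.856)\geq 1-(11/12)^n.
\end{equation}
These bounds contain Theorem~\ref{T:main}, because $T_n$ is non-decreasing in
$p$ and $0.856<0.8560310279<6/7$, while $5/7<3/4$ and $11/12<16/17<0.999998$.

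The proof is self-contained, but several of its ideas have precedents. It uses
walks that pay for steps in one direction and move freely in the other. These
are modelled on the dual paths of Lipschitz percolation, due to Dirr, Dondl,
Grimmett, Holroyd and Scheutzow \cite{DDGHS}. Our encoding of tilings by cuts
in a directed graph is a form of the height function for dyadic tilings of
Janson, Randall and Spencer \cite{JRS}; for analogous descriptions of lozenge
tilings see \cite{Th,FGLR}. The line graph of our directed graph already
appears in \cite{AHKWW}, as the lamplighter graph in which chains are directed
paths. Finally, the recursion solved in \cite{AHKWW} can be written as
$a_n=a_{n-1}(4a_0+a_1+\dots+a_{n-1})$, and Theorem~\ref{T:rec} is a close
relative of it.

\section{Crossings, and outline of proof}\label{S:cross}

Fix $n$, and let $R$ be a tile of order $k\leq n$. We call $R$ \df{tileable}
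if it has a tiling by available tiles of order $n$. By scaling, this has
probability $T_{n-k}$. The \df{base} of a rectangle $I\times J$ is $I$. For a
dyadic interval $I$, let $\widehat I$ be the dyadic interval of twice the
length that contains it; this is $[0,2)$ when $I=[0,1)$.

We define a directed graph $G(R)$ whose \emph{edges} are the order-$n$ tiles
contained in $R$. The tile $I\times J$ is an edge from its \df{tail}
$\widehat I\times J$ to its \df{head} $I\times\widehat J$, and the vertices are
the rectangles that occur as tails or heads. Thus each edge is the intersection
of its two ends, and moving forwards along an edge halves the base and doubles
the height. A vertex is a \df{source} of $G(R)$ if it is wider than $R$, and a
\df{sink} if it is taller than $R$. We write $G$ for $G([0,1)^2)$. This is a
butterfly network with pendant edges attached at both ends, and each $G(R)$ is
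a subgraph of it.

The edges of $G(R)$ containing a given point of $R$, listed from widest to
narrowest, form a directed path from a source to a sink. In particular every
vertex lies on such a path. Conversely, along any directed path from a source
to a sink the bases shrink and the vertical sides grow, so its tiles have a
common point; and it includes a tile of every possible width. Therefore:
\begin{itemize}
\item[$(*)$] \emph{A set of edges of $G(R)$ is a tiling of $R$ if and only if
it contains exactly one edge of each directed path from a source to a sink.}
\end{itemize}

A walk may traverse edges in either direction. It is \df{legal} if every tile
that it traverses \emph{forwards} is unavailable. A \df{crossing} of $R$ is a
legal walk in $G(R)$ from a source to a sink. An edge \df{leaves} a set of
vertices if its tail is in the set and its head is not, and \df{enters} the set
in the opposite case.

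\begin{Lemma}\label{L:dual}
The tile $R$ is tileable if and only if it has no crossing.
\end{Lemma}

\begin{proof}
Suppose there is no crossing, and let $U$ be the set of vertices reached by
legal walks from the sources. Then $U$ contains all the sources and no sink,
and no edge enters it. So each directed path from a source to a sink leaves $U$
exactly once. By $(*)$ the edges leaving $U$ form a tiling, and they are
available by the definition of $U$.

Now suppose that $\tau$ is a tiling by available tiles. Let $h(v)$ be the
number of edges of $\tau$ on a directed path from a source to the vertex $v$.
The choice of path does not matter, since by $(*)$ appending a fixed directed
path from $v$ to a sink brings the count to $1$. Then $h$ is $0$ at sources and
$1$ at sinks, and it increases only when a walk traverses an edge of $\tau$
forwards. A legal walk never does this.
\end{proof}

This already answers Spencer's question, although we will not need the
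following bound later.

\begin{Cor}
If $q:=1-p<1/9$, then $1-T_n\leq q(6q)^n/(1-9q)$.
\end{Cor}

\begin{proof}
If the square has a crossing, then it has a self-avoiding one. If this makes
$j$ backward steps then it makes $n+1+j$ forward steps, along distinct
unavailable tiles. The graph $G$ has $2^n$ sources, each of degree $1$, and all
degrees are at most $4$. Hence
$1-T_n\leq\sum_{j\geq0}2^n3^{n+2j}q^{n+1+j}$.
\end{proof}

\subsection*{Outline of proof}
To obtain better constants we search for a crossing instead of counting
crossings. We examine tiles one at a time, always preferring narrow ones, and
stop as soon as we have crossed the top or the bottom half of the square. The
chance of getting this far is the first factor in Theorem~\ref{T:rec}. The
preference for narrow tiles ensures that a crossing of the whole square must
still cross one of $n+1$ disjoint columns, using no unavailable tile that we
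have already seen in a forward step. This gives the second factor. The details
are in \S\ref{S:explore}, and \eqref{better} is deduced in \S\ref{S:analysis}.

\section{The exploration}\label{S:explore}

Let $n\geq1$. We grow a set $U$ of vertices of $G$, starting from the set of
sources. A tile is \df{pending} if it leaves $U$ and has not yet been examined.
Repeat the following step.
\begin{quote}
Examine a narrowest pending tile, breaking ties by a fixed rule. If it is
unavailable, add its head to $U$, together with all vertices that have a
directed path to its head.
\end{quote}
Stop when no tile is pending, or at the end of a step that finds an unavailable
tile of height $1/2$. Let $E$ be the event that such a tile is found. The
following properties hold initially and are preserved by each step.
\begin{enumerate}
\item[(I)] No edge enters $U$, and every tile found to be unavailable has its
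head in $U$.
\item[(II)] Every vertex of $U$ is reached from a source by a legal walk within
$U$.
\item[(III)] Every vertex of $U$ has height at most $1/2$, except that on $E$
the head of the last tile examined has height $1$. In particular $U$ contains
no sink.
\end{enumerate}
The order of examination is used only in the next lemma.

\begin{Lemma}\label{L:nested}
After a step that examines $I\times J$, the tail of every pending tile has a
base containing $I$.
\end{Lemma}

\begin{proof}
Before the step, the bases of the tails of the pending tiles are totally
ordered by inclusion. At the first step this is because they all equal $[0,2)$.
At later steps it follows by induction, since dyadic intervals with a common
point are nested. As $I\times J$ is a narrowest pending tile, $\widehat I$ is
the smallest of these bases, so they all contain $I$. If a tile becomes pending
during the step, then its tail is a new vertex of $U$. Such a vertex has a
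directed path (perhaps of length $0$) to $I\times\widehat J$, so its base also
contains $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rec}]
Run the exploration until it stops. We first show that
\begin{equation}\label{first}
\P(E)\leq 1-T_{n-1}^2.
\end{equation}
On $E$, properties (II) and (III) give a legal walk from a source to a vertex
of height $1$, all of whose earlier vertices have height at most $1/2$.
Consecutive vertices overlap, so these earlier vertices all lie on the same
side of the line $y=1/2$, and hence so do all the edges of the walk. The walk
is therefore a crossing of the top or the bottom half of the square. The two
halves are tileable independently, each with probability $T_{n-1}$, so
\eqref{first} follows from Lemma~\ref{L:dual}.

Now suppose that the square is not tileable. Take a crossing, and let $\gamma$
be the part of it from its last visit to $U$ onwards. By (III), $\gamma$ has at
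least one step, and each of its steps ends outside $U$. By (I), its first step
is forwards, and all its forward steps use \emph{unexamined} unavailable tiles.
In particular its first tile is pending, so $E$ has occurred.

On $E$, let $I\times J$ be the last tile examined, so that $|I|=2^{1-n}$.
Consider the maximal dyadic subintervals $K$ of $[0,1)$ that do not contain
$I$. They partition $[0,1)$: there is one of each length
$2^{-1},\dots,2^{1-n}$ outside $I$, and there are the two halves of $I$. Call
the tiles $K\times[0,1)$ \df{columns}; see Figure~\ref{F:columns}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.45]
\fill[black!15] (4,0) rectangle (6,8);
\draw[thick] (0,0) rectangle (16,16);
\foreach \x in {4,5,6,8} {\draw (\x,0) -- (\x,16);}
\node at (2,12) {$T_2$};
\node at (4.5,12) {\tiny $T_0$};
\node at (5.5,12) {\tiny $T_0$};
\node at (7,12) {$T_1$};
\node at (12,12) {$T_3$};
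\draw[very thick] (4,-0.4) -- (6,-0.4);
\node at (5,-1.1) {$I$};
\end{tikzpicture}
\caption{The columns for $n=4$, labelled with their tiling probabilities. The
last tile examined is shaded.}\label{F:columns}
\end{figure}

We claim that $\gamma$ ends with a crossing of a column. By
Lemma~\ref{L:nested}, the base of its first vertex contains $I$. The base of
its last vertex has length $2^{-n}$, and so does not. Let $v$ be the last
vertex of $\gamma$ whose base contains $I$. Every later vertex has its base
inside one of the intervals $K$, and this is the same $K$ throughout because
consecutive vertices overlap. So all edges after $v$ lie in the column
$C=K\times[0,1)$. The base of $v$ meets $K$ but is not contained in $K$, so $v$
is wider than $C$. Thus $v$ is a source of $G(C)$, which proves the claim.

For a column $C$, let $A_C$ be the event that $C$ is tileable when all examined
tiles are counted as available. The crossing just found remains legal under
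this convention. By Lemma~\ref{L:dual}, we have shown that if the square is not
tileable, then $E$ occurs and one of the events $A_C$ fails.

Condition on any outcome of the exploration for which $E$ occurs. This fixes
the columns and the set of examined tiles. Each choice of tile depended only on
earlier answers, so the unexamined tiles are still available independently with
probability $p$. The columns are disjoint, so the events $A_C$ are
conditionally independent. Counting extra tiles as available can only help, so
$A_C$ has conditional probability at least $T_{n-k}$ when $C$ has width
$2^{-k}$. Therefore
\[
1-T_n\leq\P(E)\,\bigl(1-T_0^2\,T_1\cdots T_{n-1}\bigr).
\]
Now use \eqref{first} and $T_0=p$.
\end{proof}

\section{Analysis of the recursion}\label{S:analysis}

Write $b_n=1-T_n$ and $P_n=p\,T_0\cdots T_n$. Then $b_0=1-p$ and $P_0=p^2$, and
Theorem~\ref{T:rec} gives
\begin{equation}\label{bP}
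b_{n+1}\leq b_n(2-b_n)(1-P_n),\qquad P_{n+1}=P_n(1-b_{n+1}).
\end{equation}
So $b_n$ decays exponentially provided that $P_n$ stays above $1/2$ by a fixed
margin. To measure this margin put $u_n=2P_n-1$. By \eqref{bP},
\begin{equation}\label{bu}
b_{n+1}\leq(1-u_n)\,b_n,\qquad u_{n+1}=u_n-(1+u_n)\,b_{n+1}.
\end{equation}

\begin{Lemma}\label{L:decay}
Let $\delta>0$. If $u_k>0$ and $u_k^2-2b_k\geq\delta^2$ for some $k$, then
$b_n\leq(1-\delta)^n$ for all $n\geq 0$.
\end{Lemma}

\begin{proof}
We check that the hypothesis passes from $k$ to $k+1$. Write $u=u_k\in(0,1]$.
By \eqref{bu} we have $u_{k+1}\geq u-b_k\geq u-u^2/2>0$, and
\begin{align*}
u_{k+1}^2-2b_{k+1}&\geq u^2-2(1+u+u^2)\,b_{k+1}\\
&\geq u^2-2(1-u^3)\,b_k\;\geq\; u^2-2b_k\;\geq\;\delta^2.
\end{align*}
By induction $u_n\geq\delta$ for all $n\geq k$. The same is true for $n<k$,
since $u_n$ is non-increasing. Thus $b_{n+1}\leq(1-\delta)b_n$ for every $n$.
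\end{proof}

\begin{proof}[Proof of \eqref{better} and Theorem~\ref{T:main}]
The function $b(2-b)$ is increasing on $[0,1]$. We may therefore iterate
\eqref{bP} with upper bounds for $b_n$ and lower bounds for $P_n$, rounding
accordingly at each step:
\[
\begin{array}{c|cc|cccc}
 &\multicolumn{2}{c|}{p=7/8}&\multicolumn{4}{c}{p=0.856}\\
n&0&1&0&1&2&3\\ \hline
b_n\leq{}&0.1250&0.0550&0.1440&0.0715&0.0441&0.0302\\
P_n\geq{}&0.7656&0.7234&0.7327&0.6803&0.6502&0.6305
\end{array}
\]
For $p=7/8$ we get $u_1\geq0.4468$ and $u_1^2-2b_1>0.089>(2/7)^2$. For
$p=0.856$ we get $u_3\geq0.261$ and $u_3^2-2b_3>0.0077>(1/12)^2$.
Lemma~\ref{L:decay}, with $\delta=2/7$ and $\delta=1/12$ respectively, gives
\eqref{better}, and hence Theorem~\ref{T:main}.
\end{proof}

\section*{Open problems}
\begin{enumerate}
\item[(i)] What is the value of $p_c$? The lower bound $p_c\geq0.785996$ is
given in \cite{AHKWW}. By Lemma~\ref{L:dual}, this is a question about
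percolation on the butterfly network.
\item[(ii)] Does Lemma~\ref{L:dual} have a useful analogue for dyadic tilings
of the cube $[0,1)^d$ with $d\geq3$? There the shapes of tiles are no longer
arranged along a line.
\end{enumerate}

\end{document}
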